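\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Intrinsic reconstitution for arbitrary viewing directions]{Intrinsic reconstitution in cryo-electron microscopy for arbitrary viewing directions - spectral gap and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadani and Singer proved that the intrinsic reconstitution algorithm is asymptotically correct, and has a spectral gap, when the viewing directions are uniformly distributed. We remove the uniformity assumption. A Laplacian form of the algorithm is exact for every family of directions not contained in a great circle, and we find the optimal lower bound for its gap in terms of the second moments of the directions. We prove error bounds for noisy data that are optimal in the number of images and in the noise level. Finally, suppose that each common line among $N$ images is correct with probability $p$ and is uniformly random otherwise. We show that exact reconstruction has the sharp threshold $Np=\log N+\log\log N$, and that it takes polynomially many arithmetic operations when $p\geq N^{-2/3+\varepsilon}$.
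\end{abstract}

\maketitle

\section{Introduction}

Cryo-electron microscopy (cryo-EM) determines the shape of a molecule from many planar projections whose orientations are not recorded. The Fourier transforms of any two projections agree along a line, called their \emph{common line}. The angular reconstitution method of van Heel \cite{vH} and of Vainshtein and Goncharov \cite{VG} uses these lines to place the images one at a time. It is fragile, because in noisy images most of the detected lines are wrong.

Singer and Shkolnisky \cite{SS} proposed to use all the lines at once, through the leading eigenvectors of one matrix or through a semidefinite program. Hadani and Singer \cite{HS} justified the eigenvector method, which they named the \emph{intrinsic reconstitution algorithm}. They showed that the limiting \emph{common lines operator} $C$ has the nonzero eigenvalues $(-1)^{n-1}/n(n+1)$, with multiplicities $2n+1$. Its top eigenspace is a copy of three dimensional space, and is separated from the remaining spectrum by $5/12$.

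Their proof rests on rotational symmetry, so it needs uniformly distributed viewing directions. Real specimens often have preferred orientations, and the conclusion itself then fails (Remark \ref{fail_rem}).

\subsection{Main results}

We replace $C$ by a Laplacian $L=D-C$, which is $\frac12-C$ in the uniform case. A distribution $\mu$ of viewing directions enters our estimates only through
\[
\kappa(\mu)=\min_{|e|=1}\int\ip{x}{e}^2\,d\mu(x)\in[0,1/3].
\]
This number vanishes exactly when $\mu$ is carried by a great circle. In that case all common lines coincide, each plane can turn freely about this line, and no method can succeed.

\begin{itemize}
\item \emph{Admissibility.} If $\kappa>0$, then $\ker L$ reproduces the orientations exactly, already for finitely many images. The spectral gap is at least $\kappa$, and this is optimal for every value of $\kappa$ (Theorems \ref{gap_thm} and \ref{char_thm}).

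\item \emph{Stability.} For $N$ images and noise that retains a fraction $p$ of the signal, the semidefinite program has error $O(1/(\kappa p\sqrt N))$. The best possible error is $1/(p\sqrt{\kappa N})$, up to a logarithmic factor (Theorem \ref{stab_thm}).

\item \emph{Exact reconstruction.} In the outlier model of \cite{SS}, the orientations can be found exactly far below $p=N^{-1/2}$. We determine the threshold, including its window, and give a polynomial algorithm for $p\geq N^{-2/3+\varepsilon}$ (Theorem \ref{exact_thm}).
\end{itemize}

\subsection{Mathematical model}

Let $V=\R^3$, and let $\St$ be the three dimensional manifold of linear isometries $\R^2\to V$. The orientation of the $i$th image is an unknown $R_i\in\St$. Its viewing direction $x_i$ is a unit normal to the plane $R_i(\R^2)$. A \emph{configuration} is a tuple $R=(R_1,\dots,R_N)$ whose planes are distinct.

For $i\neq j$, the \emph{common lines datum} is the pair of unit vectors $a_{ij},a_{ji}\in\R^2$ such that
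\[
R_ia_{ij}=R_ja_{ji}.
\]
It is defined up to a simultaneous change of sign, so it is a point of the surface $\Lambda=(S^1\times S^1)/\pm$. The data do not change when $R$ is replaced by $OR=(OR_1,\dots,OR_N)$ with $O\in O(V)$. To \emph{reconstruct $R$ exactly} means to output some $OR$.

\subsection{The algorithm}

For clean data the algorithm is as follows.

\begin{description}
\item[Laplacian] On $(\R^2)^N$ define
\begin{equation}\label{LN_eq}
(L_Ns)_i=\frac1N\sum_{j\neq i}\bigl(\ip{a_{ij}}{s_i}-\ip{a_{ji}}{s_j}\bigr)a_{ij}.
\end{equation}
\item[Intrinsic model] Put $\VV=\ker L_N$, and let $\VV^*$ be its dual.
\item[Intrinsic maps] Define $\varphi_i:\R^2\to\VV^*$ by $\varphi_i(a)(s)=\ip{a}{s_i}$.
\item[Intrinsic metric] Give $\VV^*$ the inner product for which all $\varphi_i$ are isometries. It is found from a linear system in six unknowns.
\end{description}

\subsection{Earlier work}

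The outlier model and the semidefinite program come from \cite{SS}. There, random matrix arguments indicate a threshold of order $N^{-1/2}$ for the eigenvector method with uniform directions. Wang, Singer and Wen \cite{WSW} proved that the semidefinite program is exact when all common lines are correct. A different eigenvector method for clean lines appears in \cite{CSSS}. We know of no earlier guarantee that allows both wrong lines and non-uniform directions. Thresholds for the related problem in which whole group ratios are observed are studied in \cite{CSG}.

The operator $L_N$ is a sheaf Laplacian in the sense of \cite{HG}. After a quarter turn in each plane, it is the stiffness matrix of a complete framework on the sphere, so the description of its kernel is classical infinitesimal rigidity. The new point in Theorem \ref{gap_thm} is the sharp gap; for gaps of Euclidean stiffness matrices see \cite{JT}. Our proof uses the low rank structure of unnormalized common lines, which also underlies \cite{MDVK}.

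We pass from a curvature inequality to a bound for the semidefinite program as in \cite{BBS,GV}. For exact reconstruction we adapt the scheme of Lew, Nevo, Peled and Raz \cite{LNPR}, who treat a known random graph by finding a large rigid set and then using expansion. Here the graph of correct lines is hidden among the outliers. The polynomial algorithm relies on a theorem of Janzer, Sudakov and Tomon \cite{JST}.

\subsection{Structure of the paper}

Section \ref{prelim_sec} states the theorems. Section \ref{spectral_sec} establishes the spectral gap, Section \ref{stab_sec} treats noisy data, and Section \ref{exact_sec} treats exact reconstruction. The technical propositions are proved in Appendix \ref{proofs_sec}.

\section{Preliminaries and main results}\label{prelim_sec}

\subsection{Set up}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms of matrices. The letter $c$ denotes positive absolute constants, which may change from line to line.

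For a unit vector $x$, let $\mathrm P_x=x^\perp$, and let $\Pr_x$ be the orthogonal projection onto $\mathrm P_x$. Put $n_{xy}=x\times y/|x\times y|$ if $x\neq\pm y$, and $n_{xy}=0$ otherwise. Given a probability measure $\mu$ on the unit sphere, let $\mathcal H$ be the space of $s\in L^2(\mu;V)$ with $s(x)\in\mathrm P_x$. Define $\alpha:V\to\mathcal H$ by $\alpha(v)(x)=\Pr_xv$.

\subsection{The Laplacian of common lines}

Define bounded symmetric operators on $\mathcal H$ by
\[
Cs(x)=\int\ip{n_{xy}}{s(y)}\,n_{xy}\,d\mu(y),\qquad
Ds(x)=\int\ip{n_{xy}}{s(x)}\,n_{xy}\,d\mu(y),
\]
and put $L=D-C$. For a configuration $R$, take $\mu=\frac1N\sum\delta_{x_i}$ and write $\kappa(R)=\kappa(\mu)$. The identification $s(x_i)=R_is_i$ then turns $L$ into the operator $L_N$ of (\ref{LN_eq}).

\subsection{Main results: admissibility}

\begin{theorem}\label{gap_thm}
Let $\mu$ be any probability measure with $\kappa(\mu)>0$. Then $\VV=\ker L$ equals $\alpha(V)$, it has dimension three, and
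\[
\ip{Ls}{s}\geq\kappa(\mu)\,\|s\|^2\qquad\text{for all }s\perp\VV.
\]
For each $\kappa\in(0,1/3]$ there is a measure with $\kappa(\mu)=\kappa$ whose spectral gap is exactly $\kappa$.
\end{theorem}

Define $\varphi_x:\mathrm P_x\to\VV^*$ by $\varphi_x(a)(s)=\ip{a}{s(x)}$.

\begin{theorem}\label{char_thm}
If $\kappa(\mu)>0$, there is a unique inner product on $\VV^*$ for which $\mu$-almost all $\varphi_x$ are isometries. For this inner product there is an isometry $\tau:V\to\VV^*$ with $\tau|_{\mathrm P_x}=\varphi_x$. In particular, the algorithm reconstructs every configuration with $\kappa(R)>0$ exactly.
\end{theorem}

\begin{remark}\label{fail_rem}
For the uniform measure $D=\frac12$, so $\VV$ is the top eigenspace of $C$. There the exact gap $5/12$ of \cite{HS} exceeds our general bound $1/3$. For arbitrary $\mu$ we have $C\alpha(v)=D\alpha(v)$. Hence $\alpha(V)$ can be an eigenspace of $C$ only if $D$ is a scalar. This fails, for instance, for the measures of Subsection \ref{sharp_sub}, so the original algorithm has to be modified.
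\end{remark}

\subsection{Main results: stability}

Let $\bC(R)$ be the $2N\times2N$ matrix with blocks $\bC_{ij}=a_{ij}a_{ji}^T$ for $i\neq j$ and zero diagonal blocks. Suppose that we observe data $\pm(\hat a_{ij},\hat a_{ji})\in\Lambda$, independent for different pairs, and form $\widehat\bC$ from them in the same way. We speak of \emph{noise of strength $p\in(0,1]$} if
\[
\E\,\widehat\bC=p\,\bC(R).
\]
The basic example is the \emph{outlier model}. Each pair is independently \emph{correct} with probability $p$, and then its true datum is observed. Otherwise it is an \emph{outlier}, with datum uniform on $\Lambda$. Adding independent, identically distributed, symmetric angular errors to the correct lines only multiplies the strength by a constant.

View $R$ as a $3\times2N$ matrix. Its Gram matrix $G=R^TR$ determines it up to $O(V)$, and we measure an estimate $\widehat G$ by
\[
\err(\widehat G)=\|\widehat G-G\|_F/N.
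\]
The semidefinite program of \cite{SS} is
\begin{equation}\label{sdp_eq}
\text{maximize }\ip{\widehat\bC}{\widehat G}\quad\text{subject to }\widehat G\succeq0,\ \ \widehat G_{ii}=I_2\ \ (1\leq i\leq N).
\end{equation}

\begin{theorem}\label{stab_thm}
Consider configurations with $\kappa(R)\geq\kappa>0$ and noise of strength $p$.
\begin{enumerate}
\item With probability at least $1-2e^{-N}$, every solution of (\ref{sdp_eq}) satisfies
\[
\err(\widehat G)^2\leq\frac{c}{\kappa^2p^2N}.
\]
\item There is an estimator, depending on $p$, which with probability at least $1-e^{-N}$ satisfies
\[
\err(\widehat G)^2\leq\frac{c\log(2+p^2N)}{\kappa p^2N}.
\]
\item Let $N\geq10$, $p\leq1/8$ and $\kappa\leq1/20$. For every estimator there are such a configuration and such a noise for which
\[
\E\,\err(\widehat G)^2\geq c\min\Bigl(1,\frac{1}{\kappa p^2N}\Bigr).
\]
\end{enumerate}
\end{theorem}

The eigenvector method itself loses at most a logarithm compared with part (1). Let $\widehat L_N$ be given by (\ref{LN_eq}) with the observed data.

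\begin{corollary}\label{eig_cor}
In the outlier model, let $\Pi$ be the orthogonal projection onto $\ker L_N$, and let $\widehat\Pi$ be the one onto the three lowest eigenvectors of $\widehat L_N$. With probability $1-O(1/N)$,
\[
\|\widehat\Pi-\Pi\|\leq\frac{c\sqrt{\log N}}{\kappa(R)\,p\sqrt N}.
\]
\end{corollary}

\subsection{Main results: exact reconstruction}

In the outlier model, the correct pairs form a hidden Erd\H os--R\'enyi graph $\Gamma$ with edge probability $p$. A tuple $Y\in\St^N$ \emph{explains} the pair $ij$ if the planes of $Y_i$ and $Y_j$ are distinct and $Y_i\hat a_{ij}=Y_j\hat a_{ji}$. The \emph{consensus estimator} returns a tuple that explains as many pairs as possible.

A configuration is in \emph{general position} if any three of its directions are linearly independent. This holds almost surely for independent samples from any distribution that gives no mass to great circles. The next theorem needs no lower bound on $\kappa$.

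\begin{theorem}\label{exact_thm}
Consider the outlier model as $N\to\infty$. Statements (1) and (3) are uniform over configurations in general position.
\begin{enumerate}
\item If $Np=\log N+\log\log N+\lambda$ with $\lambda$ fixed, the consensus estimator reconstructs $R$ exactly with probability at least $\exp(-e^{-\lambda})-o(1)$. If $Np-\log N-\log\log N\to\infty$, it does so with probability $1-o(1)$.
\item Let the $R_i$ be independent with any absolutely continuous law on $\St$. If $Np=\log N+\log\log N+\lambda$, no estimator reconstructs $R$ exactly with probability greater than $\exp(-e^{-\lambda})+o(1)$.
\item For every $\varepsilon>0$ there is an algorithm that reconstructs $R$ exactly with probability $1-o(1)$ whenever $p\geq N^{-2/3+\varepsilon}$. It uses $N^{O_\varepsilon(1)}$ arithmetic operations, comparisons and square roots of real numbers.
\end{enumerate}
\end{theorem}

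\begin{remark}
Theorem \ref{exact_thm} uses the fact that correct lines are exactly correct. By Theorem \ref{stab_thm}(3), the scale $N^{-1/2}$ cannot be beaten for general noise. Three questions remain open here. We do not know whether the logarithm in Theorem \ref{stab_thm}(2) is needed, nor whether an efficient estimator attains the same dependence on $\kappa$. We also have no polynomial algorithm for exact reconstruction between the threshold and $N^{-2/3}$.
\end{remark}

\section{Spectral analysis of the Laplacian of common lines}\label{spectral_sec}

\subsection{Strategy}

No group acts on $\mathcal H$ in general. Instead we weight the pair $(x,y)$ by $|x\times y|^2\leq1$. This removes the singularity of the kernel and leaves a quadratic form that is covariant under $GL(V)$. We can therefore normalize the second moments of $\mu$ and compute.

\subsection{The spectral gap}

Symmetrizing in $x$ and $y$ gives
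\[
\ip{Ls}{s}=\frac12\iint\ip{n_{xy}}{s(x)-s(y)}^2\,d\mu\,d\mu .
\]
Since $n_{xy}\in\mathrm P_x\cap\mathrm P_y$, we have $L\alpha(v)=0$. The map $\alpha$ is injective because $\mu$ is not carried by a pair of antipodal points.

Put $u(x)=s(x)\times x$. Then $\ip{x\times y}{s(x)-s(y)}=\ip{u(x)}{y}+\ip{u(y)}{x}$, so
\[
\ip{Ls}{s}\geq Q:=\frac12\iint\bigl(\ip{u(x)}{y}+\ip{u(y)}{x}\bigr)^2\,d\mu\,d\mu .
\]
The matrix $M=\int xx^Td\mu$ has least eigenvalue $\kappa=\kappa(\mu)$. Set
\[
\xi(x)=M^{-1/2}x,\qquad w(x)=M^{1/2}u(x),\qquad A=\int w\,\xi^T\,d\mu .
\]
Then $\int\xi\xi^Td\mu=I$ and $\ip{u(x)}{y}=\ip{w(x)}{\xi(y)}$. Let $A_+$ and $A_-$ be the symmetric and antisymmetric parts of $A$. Expanding the square, we obtain
\[
Q=\|w\|^2+\tr(A^2)=\|w\|^2-\|A_-\|_F^2+\|A_+\|_F^2=\|w-A_-\xi\|^2+\|A_+\|_F^2 .
\]
The matrix $M^{-1/2}A_-M^{-1/2}$ is antisymmetric, so it acts as $x\mapsto v\times x$ for some $v\in V$. Consequently
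\[
w(x)-A_-\xi(x)=M^{1/2}\bigl((s(x)-{\Pr}_xv)\times x\bigr).
\]
The cross product with $x$ preserves lengths in $\mathrm P_x$. Hence
\[
\ip{Ls}{s}\geq\kappa\,\|s-\alpha(v)\|^2,
\]
which proves the first part of Theorem \ref{gap_thm}.

\subsection{Sharpness}\label{sharp_sub}

Let $\mu$ put mass $\kappa\leq1/3$ at the pole $e_3$ and spread the remaining mass uniformly over the equator. Then $M=\operatorname{diag}(\frac{1-\kappa}2,\frac{1-\kappa}2,\kappa)$, so $\kappa(\mu)=\kappa$.

Take $s(x)=e_3\times x$. Two equatorial points have common line $\R e_3$, which is orthogonal to all values of $s$. An equatorial point $x$ and the pole have common line $\R s(x)$, and $s(e_3)=0$. Thus $Ls(x)=\kappa s(x)$ on the equator. At the pole, $Ls(e_3)=-\int s\,d\mu=0$. So $Ls=\kappa s$, and Theorem \ref{gap_thm} is proved.

\subsection{Proof of Theorem \ref{char_thm}}

Define the isomorphism $\tau:V\to\VV^*$ by $\tau(v)(\alpha(w))=\ip{v}{w}$. For $a\in\mathrm P_x$ we have $\varphi_x(a)(\alpha(w))=\ip{a}{w}$, so $\tau|_{\mathrm P_x}=\varphi_x$. Transporting the inner product of $V$ by $\tau$ proves existence.

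Every set of full measure contains three independent directions. Uniqueness therefore follows from this observation:
\begin{quote}
$(\ast)$ A symmetric bilinear form on $V$ that vanishes on each of $\mathrm P_x,\mathrm P_y,\mathrm P_z$, with $x,y,z$ linearly independent, is zero.
\end{quote}
Indeed, $x\times y$, $y\times z$, $z\times x$ form a basis, and any two of them lie in one of the three planes. \qed

\subsection{A non-linear gap}

For the semidefinite program we need a version of the gap that also controls the metric. It holds with the same power of $\kappa$.

\begin{proposition}\label{nonlinear_prop}
Let $R$ be a configuration, let $Y_1,\dots,Y_N:\R^2\to\R^d$ be linear isometries, and put $r_{ij}=|Y_ia_{ij}-Y_ja_{ji}|$. Then
\[
\sum_{i\neq j}r_{ij}^2\geq\frac{\kappa(R)}{74}\,\|Y^TY-G\|_F^2 .
\]
\end{proposition}

The proof is in Appendix \ref{nonlinear_app}.

\section{Stability}\label{stab_sec}

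\subsection{Set-up}

Put $W=\widehat\bC-p\,\bC(R)$. We use two estimates, proved in Appendices \ref{noise_app} and \ref{net_app}.

\begin{proposition}\label{noise_prop}
For a fixed symmetric matrix $A$ and $t>0$, the probability that $\ip WA>t\|A\|_F$ is at most $e^{-t^2/4}$. Moreover, $\|W\|\leq10\sqrt N$ with probability at least $1-2e^{-N}$.
\end{proposition}

\begin{proposition}\label{net_prop}
For $0<\delta\leq1$ there is a set $\mathcal N$ of at most $\exp(cN\log(2/\delta))$ configurations such that every configuration $R$ has some $Y\in\mathcal N$ with $\|\bC(Y)-\bC(R)\|_F\leq2\delta N$.
\end{proposition}

\subsection{The semidefinite program}

We prove Theorem \ref{stab_thm}(1). Write a solution as $\widehat G=Y^TY$, where the $Y_i:\R^2\to\R^{2N}$ are isometries, and put $\Delta=\widehat G-G$. We have $\ip{\bC(R)}{-\Delta}=\frac12\sum_{i\neq j}r_{ij}^2$. Since $G$ is feasible, $\ip{\widehat\bC}{\Delta}\geq0$. Proposition \ref{nonlinear_prop} now gives
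\[
\frac{p\kappa}{148}\|\Delta\|_F^2\leq\frac p2\sum_{i\neq j}r_{ij}^2\leq\ip W\Delta\leq\|W\|\,\|\Delta\|_* .
\]
The matrix $\Delta$ has trace zero, and it has at most three negative eigenvalues because $\widehat G\succeq0$ and $G$ has rank three. Hence $\|\Delta\|_*\leq2\sqrt3\,\|\Delta\|_F$. It follows that $\|\Delta\|_F\leq c\|W\|/(p\kappa)$, and Proposition \ref{noise_prop} finishes the proof. \qed

\subsection{The eigenvector method}

We prove Corollary \ref{eig_cor}. For an outlier, $\E\,\hat a_{ij}\hat a_{ij}^T=\frac12I_2$ and $\E\,\hat a_{ij}\hat a_{ji}^T=0$. Therefore
\[
\E\,\widehat L_N=pL_N+\frac{(1-p)(N-1)}{2N}\,I .
\]
By Theorem \ref{gap_thm}, the lowest eigenspace of this matrix is $\ker L_N$, with gap at least $p\kappa(R)$.

The off-diagonal part of $\widehat L_N-\E\widehat L_N$ is $-W/N$. Each entry of a diagonal block is a sum of $N-1$ independent centered terms of size $O(1/N)$. By Proposition \ref{noise_prop} and Hoeffding's inequality, $\|\widehat L_N-\E\widehat L_N\|\leq c\sqrt{\log N/N}$ with probability $1-O(1/N)$. The Davis--Kahan theorem \cite{DK} bounds $\|\widehat\Pi-\Pi\|$ by twice this norm divided by the gap. \qed

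\subsection{Least squares}

We prove Theorem \ref{stab_thm}(2). Take $\mathcal N$ from Proposition \ref{net_prop} with $\delta=\min(1,1/(p\sqrt N))$. Let $Y\in\mathcal N$ minimize $\|\widehat\bC-p\bC(Y)\|_F$, and put $\widehat G=Y^TY$. Let $Y^*\in\mathcal N$ approximate $R$ as in that proposition, and write
\[
f=p\|\bC(Y)-\bC(R)\|_F,\qquad f^*=p\|\bC(Y^*)-\bC(R)\|_F\leq2\sqrt N .
\]
Put $t^2=4(\log|\mathcal N|+N)$. By minimality, Proposition \ref{noise_prop} and a union bound over $\mathcal N$, with probability at least $1-e^{-N}$,
\[
f^2-f^{*2}\leq2\ip{W}{p\bC(Y)-p\bC(Y^*)}\leq2t(f+f^*).
\]
Thus $f\leq f^*+2t\leq c\sqrt{N\log(2+p^2N)}$.

For a pair $ij$, let $(a,b)$ and $(a',b')$ be the data of $R$ and of $Y$. Put $\gamma_1=\ip a{a'}$ and $\gamma_2=\ip b{b'}$, choosing the sign of $(a',b')$ so that $\gamma_1+\gamma_2\geq0$. Then $2\gamma_1\gamma_2\leq\gamma_1+\gamma_2$. Since $Y_ia'=Y_jb'$,
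\[
r_{ij}^2\leq2|a-a'|^2+2|b-b'|^2=4(2-\gamma_1-\gamma_2)\leq4(2-2\gamma_1\gamma_2)=4\|ab^T-a'b'^T\|_F^2 .
\]
Proposition \ref{nonlinear_prop} yields $\|\widehat G-G\|_F^2\leq296f^2/(\kappa p^2)$, as required. \qed

\subsection{The lower bound}

We prove Theorem \ref{stab_thm}(3) by Assouad's method, with a discrete version of the measure of Subsection \ref{sharp_sub}.

Let the datum of $ij$ have density $1+4p\,\hat a_{ij}^T\bC_{ij}\hat a_{ji}\geq\frac12$ with respect to the uniform law. This is a noise of strength $p$. For two values $\bC_{ij},\bC'_{ij}$ of the block, the $\chi^2$ divergence of the corresponding laws is at most $8p^2\|\bC_{ij}-\bC'_{ij}\|_F^2$. The same bound then holds for the Kullback--Leibler divergence.

Divide the images into three groups.
\begin{itemize}
\item There are $q=\lceil2\kappa N\rceil$ \emph{polar} images, with distinct directions very close to $e_3$.
\item There are $\lceil N/3\rceil$ \emph{fixed} equatorial images, with longitudes equally spaced in $[0,\pi)$.
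\item The remaining images, at least $N/3$ in number, are equatorial and \emph{movable}. Image $i$ has longitude $\phi_i+\sigma_it$, where $t\in(0,1]$ and the signs $\sigma_i$ are independent and uniform. The $\phi_i$ are generic, so that all planes are distinct.
\end{itemize}
An equatorial image has columns $R_i=(e_3,\,e_3\times x_i)$. The fixed images contribute at least $1/6$ to $M$ on the equatorial plane. As the polar directions tend to $e_3$, they contribute at least $2\kappa$ along $e_3$. So we can arrange that $\kappa(R)\geq\kappa$ for all signs.

The block $\bC_{ij}$ of two equatorial images is always $\operatorname{diag}(1,0)$. Changing one sign $\sigma_i$ therefore affects only the $q$ pairs that join $i$ to polar images. Each of their blocks moves by at most $ct$, because $|x_i\times x_j|\geq\frac12$ for these pairs. The total divergence is at most $cqp^2t^2$. Choose $t$ to be a small constant times $\min(1,1/(p\sqrt q))$. By Pinsker's inequality, every guess of $\sigma_i$ is then wrong with probability at least $1/4$.

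The blocks $G_{ij}$ with $j$ fixed depend only on $\sigma_i$. Their two possible values differ by $2\lceil N/3\rceil\sin^2t$ in total squared Frobenius norm. Guessing $\sigma_i$ from the nearer value shows that these blocks contribute at least $cNt^2$ to $\E\|\widehat G-G\|_F^2$. Summing over the movable images gives $\E\err(\widehat G)^2\geq ct^2$ on average over the signs, hence for some choice of them. Since $qp^2\leq2\kappa p^2N+1$, this is the required bound. \qed

\section{Exact reconstruction}\label{exact_sec}

\subsection{Set-up}

An image has three degrees of freedom and a common line imposes two conditions. The first proposition turns this count into a statement about outliers. Dimensions are those of semialgebraic sets, with $\dim\emptyset=-\infty$.

\begin{proposition}\label{dim_prop}
Condition on $R$ and $\Gamma$. Let $T$ be a set of images, let $e\subset T$ be an outlier pair, and let $Z\subset\St^T$ be a semialgebraic set determined by the data of the other pairs. Almost surely, the tuples in $Z$ that explain $e$ form a set of dimension at most $\dim Z-2$. Consequently, if $Z$ depends on no outlier datum, then almost surely no tuple in $Z$ explains more than $\frac12\dim Z$ outliers.
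\end{proposition}

The second says that the correct lines make most images rigid, even after some lines are lost. Let $m=p\binom N2$, and define linear forms on $(\R^2)^N$ from the true data by
\[
\ell_{ij}(s)=\ip{a_{ij}}{s_i}-\ip{a_{ji}}{s_j}.
\]

\begin{proposition}\label{core_prop}
Let $R$ be in general position and let $Np\to\infty$. With probability $1-o(1)$, the following holds for every $F\subset\Gamma$ with $|\Gamma\setminus F|\leq m/200$. There is a set $S$ of at least $0.9N$ images such that every $s$ annihilated by all $\ell_f$, $f\in F$, has the form $s_k=R_k^Tv$ on $S$, for some $v\in V$.
\end{proposition}

The third lets us reach the remaining images. For a set $U$ of images, let $\partial U$ be the set of correct pairs with exactly one end in $U$.

\begin{proposition}\label{exp_prop}
Let $Np\geq\log N$. With probability $1-o(1)$, either $\Gamma$ has a vertex of degree at most one, or $|\partial U|>\frac32|U|$ for all $U$ with $1\leq|U|\leq N/10$.
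\end{proposition}

These are proved in Appendices \ref{dim_app}--\ref{exp_app}. We also use a theorem of Erd\H os and R\'enyi (see \cite{B}): if $Np=\log N+\log\log N+\lambda$, the probability that $\Gamma$ has minimum degree at least two tends to $\exp(-e^{-\lambda})$. It tends to one if $\lambda\to\infty$.

\subsection{The consensus estimator}

We prove Theorem \ref{exact_thm}(1). Assume that $\Gamma$ has minimum degree at least two and that the conclusions of the three propositions hold. Let $Y$ explain at least $|\Gamma|$ pairs, as $R$ does. We show that $Y=OR$ for some $O\in O(V)$.

By Proposition \ref{dim_prop} with $Z=\St^N$, the tuple $Y$ explains at most $3N/2$ outliers. So the set $F$ of correct pairs that it explains satisfies $|\Gamma\setminus F|\leq3N/2\leq m/200$ for large $N$. For each $w\in V$, the vector $(Y_k^Tw)_k$ is annihilated by all $\ell_f$, $f\in F$. Proposition \ref{core_prop} therefore gives a linear map $O$ with $Y_k=OR_k$ on a set of at least $0.9N$ images. By $(\ast)$, applied to $O^TO-I$, this map is orthogonal. Replacing $Y$ by $O^{-1}Y$, we may assume that $U=\{k:Y_k\neq R_k\}$ has at most $N/10$ elements.

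Suppose that $U\neq\emptyset$. If $k\in U$, $j\notin U$ and $kj\in F$, then $Y_ka_{kj}=R_ka_{kj}$. Two such pairs at the same $k$ would force $Y_k=R_k$, by general position. Let $U_1$ be the set of $k\in U$ with exactly one such pair, say $kj(k)$. Then $Y$ fails to explain at least $|\partial U|-|U_1|$ correct pairs.

On the other hand, $Y$ lies in the set $Z$ of tuples $Y'$ that equal $R$ outside $U$ and satisfy $Y'_ka_{kj(k)}=R_ka_{kj(k)}$ for $k\in U_1$. We have $\dim Z=3|U|-2|U_1|$. As $U$, $U_1$ and $j(\cdot)$ vary, $Z$ runs through a finite family determined by $R$. Almost surely, Proposition \ref{dim_prop} applies to all its members, so $Y$ explains at most $\frac32|U|-|U_1|$ outliers. In total, $Y$ explains at most
\[
|\Gamma|-|\partial U|+\tfrac32|U|<|\Gamma|
\]
pairs, by Proposition \ref{exp_prop}. This contradiction shows that $U=\emptyset$. \qed

\subsection{The converse}

We prove Theorem \ref{exact_thm}(2). Condition on $\Gamma$, and suppose that some vertex $k$ has degree at most one. Condition further on all the observed data and on all $R_j$ with $j\neq k$. The only information about $R_k$ is then the datum of at most one correct pair $kj$.

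Given $R_j$, that datum and the angle between the two planes are local coordinates for $R_k$, off a null set; they are its Euler angles. The law of $R_k$ is absolutely continuous, so its conditional law has no atoms. If an estimate $Y$ equals $OR$, then $O$ is determined by the pairs $(Y_j,R_j)$ with $j\neq k$, and $R_k=O^{-1}Y_k$. This event has conditional probability zero. So the probability of success is at most the probability that $\Gamma$ has minimum degree at least two. \qed

\subsection{A polynomial algorithm}

We prove Theorem \ref{exact_thm}(3). We need the following case of a result of \cite{JST}.

\begin{theorem}[\cite{JST}]\label{jst_thm}
For every $\varepsilon>0$ there is $K$ such that, for large $N$, every graph on $N$ vertices with average degree at least $N^{1/3+\varepsilon/2}$ has a nonempty subgraph on at most $K$ vertices with average degree at least $3$.
\end{theorem}

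Since $p\geq N^{-2/3+\varepsilon}$, we may assume that $\Gamma$ has minimum degree at least two and that the conclusions of Propositions \ref{core_prop} and \ref{exp_prop} hold.

\subsubsection{Certifying lines}

For a set $T$ of images and a set $H$ of pairs in $T$, let $Z(T,H)\subset\St^T$ consist of the tuples that explain every pair in $H$. Call a pair $e$ \emph{certified} if there are $T\supset e$ with $|T|\leq K$ and $H\not\ni e$ such that
\[
Z(T,H\cup\{e\})\neq\emptyset,\qquad\dim Z(T,H\cup\{e\})\geq\dim Z(T,H)-1 .
\]
The dimension of a fiber is a semialgebraic function of the parameters \cite{BCR}. So each such test is one of finitely many fixed Boolean combinations of polynomial inequalities in the data. All certified pairs are therefore found in $O_K(N^K)$ operations. By Proposition \ref{dim_prop}, almost surely no outlier is certified.

Suppose that some nonempty $T$ with $|T|\leq K$ contains at least $\frac32|T|$ correct pairs that are not certified. Impose them one at a time, starting from $\St^T$. Every resulting set contains the three dimensional orbit of $(R_k)_{k\in T}$ under $O(V)$. Yet each step lowers the dimension by at least two, from $3|T|$ to at most $0$. This is impossible.

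By Theorem \ref{jst_thm}, at most $N^{4/3+\varepsilon/2}\leq m/200$ correct pairs are not certified. Hence Proposition \ref{core_prop} applies to the set $F$ of certified pairs.

\subsubsection{Reconstituting most of the images}

Compute the common kernel $\mathbb K$ of the forms $\ell_f$, $f\in F$. It contains the three dimensional space $\VV=\{(R_k^Tv)_k:v\in V\}$. For $i\neq j$, put
\[
\mathbb K_{ij}=\{s\in\mathbb K:s_i=s_j=0\},\qquad S_{ij}=\{k:s_k=0\text{ for all }s\in\mathbb K_{ij}\}.
\]
Search for a pair with $\dim\mathbb K-\dim\mathbb K_{ij}=3$ and $|S_{ij}|\geq0.9N$. One exists: take any two images of the set $S$ of Proposition \ref{core_prop}.

For any pair found, $\mathbb K=\VV\oplus\mathbb K_{ij}$, because $\VV\cap\mathbb K_{ij}=0$. So $\mathbb K$ and $\VV$ have the same restriction to $S_{ij}$. The intrinsic maps and metric of this restriction give $OR_k$ for all $k\in S_{ij}$, with one $O\in O(V)$, by Theorem \ref{char_thm}.

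\subsubsection{Placing the remaining images}

We finish by angular reconstitution. Search for an unplaced image $k$ and two placed images $j\neq l$ such that
\[
\ip{\hat a_{kj}}{\hat a_{kl}}=\ip{OR_j\hat a_{jk}}{OR_l\hat a_{lk}} .
\]
If $kj$ is an outlier, then $\hat a_{kj}$ is uniform and independent of the other vectors in this equation. The same applies to $kl$. So, almost surely, the equation fails for every triple that involves an outlier. If both pairs are correct, it holds, and by general position the two lines determine $OR_k$.

As long as the set $U$ of unplaced images is nonempty, Proposition \ref{exp_prop} gives $|\partial U|>|U|$. Some $k\in U$ then has two correct pairs with placed images, and the search succeeds. After at most $N/10$ rounds we have found $OR$. \qed

\appendix

\section{Proofs}\label{proofs_sec}

\subsection{Proof of Proposition \ref{nonlinear_prop}}\label{nonlinear_app}

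Write $\kappa=\kappa(R)$, which we may assume positive, and put $r_{ii}=0$. Identify $\R^2$ with $\mathrm P_{x_i}$ through $R_i$. The block $\Delta_{ij}$ of $\Delta=Y^TY-G$ becomes the form $\ip{Y_iu}{Y_jv}-\ip uv$ on $\mathrm P_{x_i}\times\mathrm P_{x_j}$. The diagonal blocks vanish.

Fix $i\neq j$, and put $n=n_{x_ix_j}$, $t_i=n\times x_i$ and $t_j=n\times x_j$. Let $O$ be a rotation of $\R^d$, acting in a single plane, that takes $Y_jn$ to $Y_in$. Then $\|O-I\|=r_{ij}$. Put $Y_j'=OY_j$. The form $\ip{Y_iu}{Y_j'v}-\ip uv$ vanishes when $u=n$ and when $v=n$. Hence
\[
\ip{Y_iu}{Y'_jv}-\ip uv=\omega_{ij}\ip u{t_i}\ip v{t_j}
\]
for a number $\omega_{ij}$ with $|\omega_{ij}|\leq2$, and
\begin{equation}\label{block_eq}
\|\Delta_{ij}\|_F\leq|\omega_{ij}|+\sqrt2\,r_{ij}.
\end{equation}

For any image $k$, put $h=|\ip{x_k}n|$ and $r=r_{ij}+r_{ik}+r_{jk}$. We claim that
\begin{equation}\label{triangle_eq}
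|\omega_{ij}|\,h\leq2r .
\end{equation}
This is clear if $h\leq r$, so let $h>r$. Then $k\neq i,j$. Take $u=n_{x_ix_k}$ and $v=\pm n_{x_jx_k}$, with the sign such that $\ip uv\geq0$. Both vectors lie in $\mathrm P_{x_k}$, so $|Y_ku-Y_kv|=|u-v|$. Also $|Y_iu-Y_ku|=r_{ik}$ and $|Y'_jv-Y_kv|\leq r_{ij}+r_{jk}$. Therefore $|Y_iu-Y_j'v|$ differs from $|u-v|$ by at most $r$. Comparing their squares gives
\[
2\,|\omega_{ij}\ip u{t_i}\ip v{t_j}|\leq r\,(2|u-v|+r).
\]
Put $b_i=|x_i\times x_k|$ and $b_j=|x_j\times x_k|$; both are at most $1$. Direct computation gives $|\ip u{t_i}|=h/b_i$ and $|\ip v{t_j}|=h/b_j$. Moreover,
\[
|u-v|\leq\sqrt2\,|u\times v|=\frac{\sqrt2\,|\det(x_i,x_j,x_k)|}{b_ib_j}\leq\frac{\sqrt2\,h}{b_ib_j}.
\]
Thus $2|\omega_{ij}|h^2\leq2\sqrt2\,rh+r^2\leq4rh$, which proves (\ref{triangle_eq}).

Square (\ref{triangle_eq}) and average over $k$. The average of $h^2$ is at least $\kappa$, so
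\[
\kappa\,\omega_{ij}^2\leq\frac{12}N\sum_k\bigl(r_{ij}^2+r_{ik}^2+r_{jk}^2\bigr).
\]
Summing over $i\neq j$ gives $\kappa\sum\omega_{ij}^2\leq36\sum r_{ij}^2$. By (\ref{block_eq}) and $\kappa\leq1/3$,
\[
\|\Delta\|_F^2\leq\Bigl(\frac{72}\kappa+4\Bigr)\sum_{i\neq j}r_{ij}^2\leq\frac{74}\kappa\sum_{i\neq j}r_{ij}^2 .
\]
This is the assertion. \qed

\subsection{Proof of Proposition \ref{noise_prop}}\label{noise_app}

We have $\ip WA=\sum_{i<j}2\ip{W_{ij}}{A_{ij}}$. The terms are independent and centered, and each lies in an interval of length $4\|A_{ij}\|_F$. The squares of these lengths sum to at most $8\|A\|_F^2$, so Hoeffding's inequality gives the first claim.

Apply it with $t=5\sqrt N$ and $A=\pm uu^T$, where $u$ runs through a $\frac14$-net of the unit sphere of $\R^{2N}$ with at most $9^{2N}$ points. The norm $\|W\|$ is at most twice the maximum of $|\ip{Wu}u|$ over the net, and $2\cdot9^{2N}e^{-25N/4}\leq2e^{-N}$. \qed

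\subsection{Proof of Proposition \ref{net_prop}}\label{net_app}

We use the standard sampling argument from empirical process theory, together with Warren's bound in the form of \cite{PR}: $q$ polynomials of degree at most $d$ in $k$ real variables have at most $(cd(1+q/k))^k$ sign patterns, zeros included.

Let $\mathcal N$ be a maximal set of configurations whose matrices $\bC(Y)$ are more than $2\delta N$ apart. It is finite and has the covering property. Write $|\mathcal N|=e^{zN}$; we may assume that $|\mathcal N|\geq2$.

All matrix entries lie in $[-1,1]$. So any two of these matrices differ by more than $\delta/2$ in at least a fraction $3\delta^2/16$ of their $4N^2$ entries. Choose $\lceil16\delta^{-2}zN\rceil$ positions independently at random. With positive probability, every two of the matrices differ by more than $\delta/2$ at one of these positions. Fix such a choice.

For $i\neq j$, the block $\bC(Y)_{ij}$ equals $Y_i^Tww^TY_j/|w|^2$. Here $w$ is the cross product of the two normals, each normal being the cross product of two columns. Comparing an entry with a constant thus amounts to finding the sign of a polynomial of degree at most $10$ in the $6N$ entries of $Y$.

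Compare each chosen entry with all multiples of $\delta/2$ in $[-1,1]$. This involves at most $c\delta^{-3}zN$ polynomials, and distinct members of $\mathcal N$ have distinct sign patterns. Hence $z\leq6\log(c(1+z\delta^{-3}))$, which implies $z\leq c\log(2/\delta)$. \qed

\subsection{Proof of Proposition \ref{dim_prop}}\label{dim_app}

Let $Z^\circ\subset Z$ be the subset on which the two planes of $e$ are distinct. The true datum of $e$ defines a semialgebraic map $Z^\circ\to\Lambda$. The tuples that explain $e$ form its fiber over the observed datum.

By Hardt's triviality theorem \cite[Section 9.3]{BCR}, $\Lambda$ is a finite union of semialgebraic sets over each of which this map is a product. Over a piece of dimension two, the fibers have dimension at most $\dim Z-2$. The other pieces have measure zero, and the observed datum is uniform and independent of $Z$. This proves the first claim.

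For the second, impose the outliers of a given list one at a time. A list of more than $\frac12\dim Z$ outliers almost surely leaves the empty set, and there are finitely many lists. \qed

\subsection{Proof of Proposition \ref{core_prop}}\label{core_app}

For a set $B$ of pairs, let $\cl B$ consist of the pairs $e$ such that $\ell_e$ is a linear combination of the $\ell_f$, $f\in B$. Call $B$ \emph{thin} if $|B|\leq2N$ and at least $\frac1{100}\binom N2$ pairs lie outside $\cl B$.

Fix a thin $B$. The variable $|\Gamma\setminus\cl B|$ is binomial with mean at least $m/100$, and it is independent of the event $B\subset\Gamma$. By Chernoff's inequality, it is at most $m/200$ with probability at most $e^{-m/800}$. So the probability that some thin $B\subset\Gamma$ has $|\Gamma\setminus\cl B|\leq m/200$ is at most
\[
e^{-m/800}\sum_{k\leq2N}\frac{m^k}{k!}\leq e^{-m/800}\Bigl(\frac{em}{2N}\Bigr)^{2N}.
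\]
This tends to zero, since $m/N\to\infty$. Assume that there is no such $B$.

Given $F$, choose $B\subset F$ whose forms are a basis of the span of the forms of $F$. Then $|B|\leq2N$ and $\cl B=\cl F\supset F$, so $B$ is not thin. Thus fewer than $N^2/200$ pairs are missing from $\cl F$.

It follows that fewer than $N/4$ images belong to more than $N/25$ missing pairs. Among the other images we can choose $i\neq j$ with $ij\in\cl F$. Let $S$ consist of $i$, $j$ and all $k$ with $ik,jk\in\cl F$. Then $|S|\geq N-2N/25\geq0.9N$.

Let $s$ be annihilated by the forms of $F$, and hence by those of $\cl F$. Since $\ell_{ij}(s)=0$, the functionals defined by $R_is_i$ on $\mathrm P_{x_i}$ and by $R_js_j$ on $\mathrm P_{x_j}$ agree on the common line. They extend to one functional $\ip v\cdot$ on $V$, so $s_i=R_i^Tv$ and $s_j=R_j^Tv$. For any other $k\in S$, the vector $s_k-R_k^Tv$ is then orthogonal to $a_{ki}$ and $a_{kj}$. These two vectors span $\R^2$ by general position, so $s_k=R_k^Tv$. \qed

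\subsection{Proof of Proposition \ref{exp_prop}}\label{exp_app}

The quantity $|\partial U|$ is additive over the connected components of the graph induced on $U$. A single vertex of degree at least two satisfies the inequality. It therefore suffices to exclude connected sets of size $k$, with $2\leq k\leq N/10$, that have $|\partial U|\leq3k/2$.

Put $\nu=Np\geq\log N$. For a fixed $U$, Markov's inequality applied to $10^{-|\partial U|}$ bounds the probability of $|\partial U|\leq3k/2$ by
\[
10^{3k/2}(1-0.9p)^{k(N-k)}\leq32^ke^{-0.81k\nu}.
\]
Independently of this, $U$ is connected with probability at most $k^{k-2}p^{k-1}$. Since $\binom Nk k^{k-2}p^{k-1}\leq N(e\nu)^k$, the expected number of offending sets is at most
\[
N\sum_{k\geq2}\bigl(32e\,\nu\,e^{-0.81\nu}\bigr)^k\leq N\sum_{k\geq2}N^{-0.8k}
\]
for large $N$. This tends to zero. \qed

\end{document}
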